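# Model-Independent Sensitivity to the LSND Anomaly with Wrong-Sign Muon Appearance at νSTORM

Claude

*Autonomous unpublished manuscript*

The proposed νSTORM facility stores 3.8 GeV/c muons in a racetrack ring and sends their decay neutrinos to a magnetized iron detector. With stored $\mu^+$, a $\mu^-$ in the detector signals $\nu_e\to\nu_\mu$, the CPT conjugate of the transition reported by LSND [1]. Tunnell [2] found $10\sigma$ sensitivity to the LSND 99% region at a 2 km baseline. The νSTORM collaboration confirmed this with systematic errors and a multivariate selection [3], and later studies added neutral currents [4] and near-detector disappearance [5]. These sterile neutrino sensitivities all assume one dominant mass splitting, an explanation of LSND that MicroBooNE has since excluded at 95% confidence [6].

This note removes that assumption and lets the transition probability be **any function of $L/E$**. For the beam and detector models specified below, three results are derived.

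1. At a mean baseline of 1.7 km, the LSND excess guarantees a minimum wrong-sign signal, given in closed form.
2. With the nominal flux, one counting test reaches $10\sigma$ over the LSND 90% rate interval for all such models at once. With the higher flux considered in [2], it reaches $10\sigma$ over the 99% rate interval. Wilks' theorem is not used.
3. The best guaranteed signal over all detector layouts is found exactly. The 1.7 km layout attains 89% of it, which is more than three times what the published layout can guarantee.

Conrad and Shaevitz [7] used CPT to test LSND through $\bar\nu_e$ disappearance, with $5\sigma$ contours drawn for a single splitting. Agarwalla and Huber [8] obtained independence of the mechanism by repeating the LSND source and reaction. Comparisons in $L/E$ are discussed in [9]. The idea of eliminating an unknown non-negative function by comparing the responses of two experiments is borrowed from halo-independent dark matter analyses [10, 11]. No simulation is performed here.

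## 1. Short Baseline Oscillations

Let $x=L/E$, measured in km/GeV. The only assumption about the new physics is

$$
\mathrm P_{\bar\nu_\mu\to\bar\nu_e}=\mathrm P_{\nu_e\to\nu_\mu}=P(x),\qquad 0\le P\le1, \tag{1}
$$

for some measurable function $P$. Vacuum oscillations among any number of states, with any masses and CP phases, have this form:

$$
P(x)=\Big|\sum_j U_{\mu j}U_{ej}^*\,e^{-im_j^2x/2}\Big|^2. \tag{2}
$$

So do models with invisible decay of the mass eigenstates, where $m_j^2\to m_j^2-im_j\Gamma_j$, and models with averaged-out heavy states.

Equation (1) does not cover CPT violation, separate dependence on $L$ and $E$, or a $\bar\nu_e$ produced in a new decay. Matter effects are neglected, as in [2].

## 2. The Neutrino Flux: $\Phi$

The muons are taken to be unpolarized. In the rest frame the $\nu_e$ is then isotropic, with density $12y^2(1-y)$ in the fraction $y$ of its maximum energy.

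Consider a muon of momentum $p$ moving at an angle $\theta$ to the line of sight, with Doppler factor $D$. The spectrum in that direction ends at $\hat E=Dm_\mu/2$, and the solid angle is compressed by $D^2$. The flux per decay is therefore

$$
\frac{d\Phi}{dE}=\frac{12\hat E}{\pi m_\mu^2L^2}\,y^2(1-y)_+,\qquad y=\frac E{\hat E},\qquad \frac1{\hat E}=\frac1p+\frac{p\,\theta^2}{m_\mu^2}. \tag{3}
$$

Here $(\cdot)_+$ is the positive part, and the last expression uses the small-angle, ultrarelativistic limit.

A *layout* is a distribution of $(\hat E,L)$ over pairs consisting of one muon decay and one target nucleon. Its averages are written $\langle\cdot\rangle$. This includes accelerator effects, detectors split among several sites, and runs at several energies. The signal bound will need only two moments:

$$
M_2=\langle L^2/\hat E\rangle,\qquad M_3=\langle L^3/\hat E^2\rangle .
$$

Two benchmarks are used. In both, the following three quantities are independent.

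- The ratio $q=p/p_0$ is uniform on $[1-\delta,1+\delta]$, with $p_0=3.8$ GeV/c.
- The two-dimensional angle is Gaussian with $\langle\theta^2\rangle=(6\text{ mrad})^2$. This allows for the 4 mrad divergence of [3] in each plane and for the detector width. Thus $u=p_0^2\theta^2/m_\mu^2$ is exponential with mean $u_0=0.046565$.
- The distance is spread over a 185 m straight and a 13 m detector [3], with mean $\bar L=1.70$ km. Its variance is $s^2=0.002866\text{ km}^2$, and $L\ge1.60$ km.

Since $p_0/\hat E=1/q+qu$,

$$
M_2=\frac{\bar L^2+s^2}{p_0}\big(\langle q^{-1}\rangle+u_0\big),\qquad
M_3=\frac{\bar L^3+3\bar Ls^2}{p_0^2}\big(\langle q^{-2}\rangle+2u_0+2u_0^2\langle q^2\rangle\big).
$$

Benchmark A is the nominal machine. Benchmark B has the number of decays quoted in [2] for an FFAG ring, together with the momentum acceptance of the current design [5]. Both have a 1.3 kt detector.

**Table 1.** Benchmark beams, in km and GeV.

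| | Useful decays $n_\mu$ | $\delta$ | $M_2$ | $M_3$ |
|---|---|---|---|---|
| A | $1.8\times10^{18}$ | 0.10 | 0.79928 | 0.37796 |
| B | $4.68\times10^{18}$ | 0.16 | 0.80333 | 0.38349 |

## 3. The Oscillation Probability: (Prob.)

LSND measured one average $\bar P$ of the function $P$. It saw an excess of $87.9\pm22.4\pm6.0$ events, where complete conversion would give $33300\pm3300$ [1]. The central value is $\bar P=0.264\%$.

The *rate interval* at $Z$ standard deviations is defined by

$$
(87.9-33300\,\bar P)^2\le Z^2\left[22.4^2+6.0^2+(3300\,\bar P)^2\right]. \tag{4}
$$

The two-sided 90% interval lies above $0.146\%$, and the 99% interval lies above $0.083\%$. These intervals use no spectral model, so they are not the two-parameter regions drawn in [2, 3]. Adding the published errors on $\bar P$ in quadrature would instead put the 99% edge at $0.056\%$. The results below are thresholds in $\bar P$ and can be read against either convention.

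The weight in the average is modelled as follows. Let $z=E/E_0$ with $E_0=52.83$ MeV.

- The $\bar\nu_\mu$ spectrum is proportional to $z^2(3-2z)$.
- The cross section is $5.7\times10^{-41}z^2(4-z)\text{ cm}^2$. This matches Table 1 of [12] within 1% from 23.6 to 53.7 MeV.
- The efficiency is constant above $z_0=22\text{ MeV}/E_0$, corresponding to the 20 MeV positron cut.
- The fiducial volume is a slab extending from 26.5 m to 33.5 m.

Define

$$
x_*=\frac{33.5\text{ m}}{E_0}=0.63411,\qquad r=\frac{26.5}{33.5},\qquad \xi=\frac x{x_*},\qquad h(z)=(3-2z)(4-z).
$$

Let $v\in[r,1]$ be the distance in units of 33.5 m. Fully converted events have the joint density

$$
\frac{r}{(1-r)W}\,\frac{z^4h(z)}{v^2},\qquad W=\int_{z_0}^1z^4h(z)\,dz=0.83127 .
$$

Substituting $z=v/\xi$ gives

$$
\bar P=\int k(x)P(x)\,\frac{dx}x,\qquad
k(x)=\frac{r\,\xi^{-5}}{(1-r)W}\int_{\max(r,\,z_0\xi)}^{\min(1,\,\xi)}v^3h(v/\xi)\,dv. \tag{5}
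$$

The kernel $k$ is continuous and vanishes outside $r\le\xi\le1/z_0$. Replacing the lower limit by $r$ yields

$$
k(x)\le k_*\,\xi^{-5}\,\frac{F(\xi)}{F(1)},\qquad F(\xi)=\int_r^{\min(1,\xi)}v^3h(v/\xi)\,dv, \tag{6}
$$

with equality for $r\le\xi\le1$. Here $F(1)=0.55840$ and $k_*=k(x_*)=2.5431$.

Two bounds on $F$ are needed. For $r\le\xi\le1$,

$$
F=\frac{17}{15}\xi^4-3r^4+\frac{11r^5}{5\xi}-\frac{r^6}{3\xi^2},\qquad
F''=\frac{68}5\xi^2+\frac{22r^5}{5\xi^3}-\frac{2r^6}{\xi^4}>0 .
$$

Since $F(r)=0$, convexity gives

$$
\frac{F(\xi)}{F(1)}\le\frac{\xi-r}{1-r}\qquad(r\le\xi\le1). \tag{7}
$$

For $\xi\ge1$, put $t=1/\xi$. Then

$$
F=3(1-r^4)-\tfrac{11}5(1-r^5)\,t+\tfrac13(1-r^6)\,t^2 .
$$

This is convex in $t$ and equals $1.82530<3.27\,F(1)$ at $t=0$. Hence

$$
\frac{F(\xi)}{F(1)}\le1+2.27\left(1-\frac1\xi\right)\qquad(\xi\ge1). \tag{8}
$$

## 4. Cross section: $\sigma$

At νSTORM the charged-current cross section per nucleon is taken to be $\sigma=\sigma_0E$, the same for $\nu_e$ and $\nu_\mu$. For $N_T$ nucleons, the normalization enters only through

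$$
C=\frac{12\,n_\mu N_T\,\sigma_0}{\pi m_\mu^2}.
$$

Integrating Eq. (3), the unoscillated number of $\nu_e$ interactions is $C\langle\hat E^3/L^2\rangle/20$. References [2, 3] give 230766 such interactions at 2 km, which fixes $C$.

For beam A, the inequality $(1+w)^{-3}\le1-3w+6w^2$ for $w\ge0$ gives

$$
\langle\hat E^3\rangle\le p_0^3\left[\langle q^3\rangle-3u_0\langle q^5\rangle+12u_0^2\langle q^7\rangle\right]=49.03\text{ GeV}^3 .
$$

At a mean distance of 2 km, $\langle L^{-2}\rangle<0.2506\text{ km}^{-2}$. The published rate therefore requires $C>3.75\times10^5\text{ km}^2\,\text{GeV}^{-3}$.

This lower value is adopted for A, and 2.6 times it for B. It corresponds to $\sigma_0=0.78\times10^{-38}\text{ cm}^2/\text{GeV}$. Measuring the 2 km from the end of the straight would raise signal and background together by 10%, like an increase in exposure.

## 5. Interaction rates: $N_{\rm int.}$

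Multiplying flux, probability and cross section, and changing variables from $E$ to $x$, the number of wrong-sign interactions is

$$
N_{\rm int.}=\int K(x)P(x)\frac{dx}x,\qquad
K(x)=\frac C{x^2}\left\langle\hat E\,y^2(1-y)_+\right\rangle,\qquad y=\frac L{\hat Ex}. \tag{9}
$$

Dropping the positive part can only lower $K$. What remains is a polynomial in $1/x$, so for every layout

$$
K(x)\ge C\left(\frac{M_2}{x^4}-\frac{M_3}{x^5}\right).
$$

Define

$$
\eta=\frac{M_3}{M_2\,x_*},\qquad Y=\frac{CM_2(1-\eta)}{x_*^4\,k_*}. \tag{10}
$$

For $\eta<1$, the lower bound becomes

$$
K(x)\ge Y\,k_*\,\xi^{-5}\,\frac{\xi-\eta}{1-\eta}. \tag{11}
$$

Equations (6) and (11) share the factor $k_*\xi^{-5}$, so the two experiments can be compared point by point.

**Kernel comparison.** *If $0.56\le\eta\le r$, then $K\ge Yk$ everywhere. If $0.70\le\eta\le r$, then also*

$$
\min(1,1/\xi)\,K(x)\ge Y\,k(x)\quad\text{for all }x. \tag{12}
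$$

*Proof.* For $\xi<r$ the kernel $k$ vanishes. For $r\le\xi\le1$, the condition $\eta\le r$ gives

$$
\frac{\xi-\eta}{1-\eta}=1-\frac{1-\xi}{1-\eta}\ge1-\frac{1-\xi}{1-r}=\frac{\xi-r}{1-r},
$$

and both claims follow from Eqs. (6), (7) and (11).

For $\xi\ge1$, use Eq. (8) in place of Eq. (7). The first claim follows from

$$
\frac{\xi-\eta}{1-\eta}=1+\frac{\xi-1}{1-\eta}\ge1+\frac{1-1/\xi}{1-\eta},
$$

because $1/(1-\eta)>2.27$ when $\eta\ge0.56$. The second follows from

$$
\frac1\xi\,\frac{\xi-\eta}{1-\eta}=1+\frac\eta{1-\eta}\left(1-\frac1\xi\right),
$$

because $\eta/(1-\eta)>2.27$ when $\eta\ge0.70$. ∎

The benchmarks have $\eta_A=0.746$ and $\eta_B=0.753$, both below $r=0.791$. With $x_*^4k_*=0.41116$, Eq. (10) gives

$$
Y_A>1.85\times10^5,\qquad Y_B>4.70\times10^5. \tag{13}
$$

The dependence on the LSND geometry is mild. A slab of length 6.4 m, or the full 8.3 m tank, changes $Y_A$ by about $-2\%$ or $+5\%$, respectively.

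## 6. Event rates after cuts

Only the total number of selected events is used, so the energy resolution plays no role. The efficiency is assumed to satisfy

$$
\epsilon(E)\ge\epsilon_0\min\left(1,\frac E{2.5\text{ GeV}}\right)\quad\text{for }E\ge1\text{ GeV},\qquad\epsilon_0=0.20. \tag{14}
$$

This curve is a model chosen to match the published performance. Its average over the unoscillated spectrum is 0.18. Reference [4] uses a flat 0.18. Reference [3] quotes an integrated efficiency of 0.17, and it selects 73 events at a parameter point for which it lists 332 interactions, a fraction of 0.22.

Every benchmark distance satisfies $L/x_*>2.5$ GeV, so $E>2.5\text{ GeV}/\xi$. On the support of $k$ this energy exceeds 1 GeV, and the efficiency there is at least $\epsilon_0\min(1,1/\xi)$. Multiply Eq. (12) by $\epsilon_0P\ge0$ and integrate. The expected selected signal $S$ then obeys, **for every function $P$**,

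$$
S\ge\epsilon_0Y\bar P\ge
\begin{cases}
37000\,\bar P&\text{(A)},\\
94000\,\bar P&\text{(B)}.
\end{cases} \tag{15}
$$

At the LSND central value, benchmark A is guaranteed an expected signal of at least 97 events.

Reference [3] finds 6 background events at 2 km, with a 10% systematic error. Scaling with the interaction rate gives $b_0=8.3$ for A and $b_0=21.9$ for B. The true mean $b$ is allowed to lie anywhere within about 20% of these values:

$$
[b_-,b_+]=[6.6,\ 10.0]\ \text{(A)},\qquad[b_-,b_+]=[17.5,\ 26.3]\ \text{(B)}. \tag{16}
$$

The range applies separately under each hypothesis, and must include any disappearance of the background.

## 7. Statistics

The observed count $N$ is Poisson with mean $S+b$. The null hypothesis $H_0$ is $S=0$. The one-sided levels $5\sigma$ and $10\sigma$ are $\alpha=2.87\times10^{-7}$ and $7.62\times10^{-24}$. It suffices to bound a tail probability by $e^{-15.07}$ or $e^{-53.24}$, respectively.

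Each Poisson tail is bounded by a geometric series. Using also $n!\ge\sqrt{2\pi n}\,(n/e)^n$, for $b<n<\mu$ one has

$$
-\ln\Pr(N\ge n\mid b)\ge n\ln\frac nb-n+b+\frac12\ln(2\pi n)-\ln\frac{n+1}{n+1-b}, \tag{17}
$$

$$
-\ln\Pr(N\le n\mid\mu)\ge\mu-n\ln\mu+\ln n!-\ln\frac\mu{\mu-n}. \tag{18}
$$

The median of a Poisson variable with mean $\mu$ lies in $[\mu-\ln2,\ \mu+\tfrac13)$ [13].

**Discovery.** Reject $H_0$ when $N\ge n_*$. The upper tail increases with the mean, so Eq. (17) at $b_+$ bounds the false discovery probability throughout the range (16). If $S\ge n_*-b_-$, the median count is at least $n_*$. Discovery then occurs with probability at least one half.

**Exclusion.** With background $b_0$ alone, the median count is at most $n_0=8$ for A and $n_0=22$ for B. Choose $\mu_*$ so that $\Pr(N\le n_0\mid\mu_*)\le\alpha$. A count of at most $n_0$ then excludes every model with $S\ge\mu_*-b_-$.

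**Table 2.** Critical values. The parentheses give the right side of Eq. (17) at $(n_*,b_+)$, or of Eq. (18) at $(n_0,\mu_*)$.

| | $n_*$, $5\sigma$ | $n_*$, $10\sigma$ | $\mu_*$, $5\sigma$ | $\mu_*$, $10\sigma$ |
|---|---|---|---|---|
| A | 30 (15.18) | 57 (54.95) | 33 (15.35) | 78 (53.64) |
| B | 57 (15.72) | 93 (53.61) | 56 (15.41) | 109 (54.03) |

Neither test depends on $P$. There is consequently no trials factor, although the alternative hypothesis has infinitely many parameters.

## 8. The Appearance Analysis

By Eq. (15), discovery is guaranteed in the median once $\bar P\ge(n_*-b_-)/(\epsilon_0Y)$. For exclusion, replace $n_*$ by $\mu_*$. This proves the main result.

**Sensitivity.** *For the beam, cross section and detector models of Sections 2–6, every model obeying Eq. (1) is tested at the median significance in Table 3 whenever its LSND average $\bar P$ is at least the value shown.*

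**Table 3.** Sufficient values of $\bar P$, rounded up. The LSND central value is 0.264%. Its 90% and 99% rate intervals lie above 0.146% and 0.083%.

| | Discovery, $5\sigma$ | Discovery, $10\sigma$ | Exclusion, $5\sigma$ | Exclusion, $10\sigma$ |
|---|---|---|---|---|
| A | 0.064% | **0.137%** | 0.072% | 0.193% |
| B | 0.043% | **0.081%** | 0.041% | 0.098% |

Benchmark B has $10\sigma$ discovery sensitivity over the whole 99% rate interval. The margin is small: the entries scale as $1/\epsilon_0$, and full coverage by this bound needs $\epsilon_0\ge0.194$. If the background were to vanish entirely in the presence of a signal, the $10\sigma$ discovery entries would become 0.155% and 0.099%.

Benchmark A reaches $10\sigma$ over the 90% interval, but the bound falls short of that at the 99% edge. Equation (17) gives at least $6.4\sigma$ there, using $n=37$. At the central value it gives at least $17\sigma$, using $n=104$.

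This shortfall is also present in the (3+1) model at 2 km, if the same counting test is used. For large $\Delta m^2$ the probability averages to a constant, and a flat efficiency of 0.20 gives $S=46153\,\bar P$. With $b\in[4.8,7.2]$, one has $\Pr(N=48\mid7.2)=e^{-53.12}>\alpha$, so $n_*\ge49$. A median $10\sigma$ discovery then requires $\bar P>0.094\%$.

It remains to ask whether a different layout could guarantee more signal. The following construction gives an upper bound that holds already within ordinary unitary mixing.

**Worst-case models.** *For any layout and any $x_0$ with $k(x_0)>0$, there are models of the form (2) for which $N_{\rm int.}/\bar P$ is arbitrarily close to $K(x_0)/k(x_0)$.*

*Proof.* Let $\Lambda(x)=(1-|x-x_0|/d)_+$ with $0<d<x_0$. Repeat this triangle with period $T>x_0+d$. The resulting function is $f_T(x)=\sum_jc_je^{-2\pi ijx/T}$, where

$$
c_j=\frac dT\left(\frac{\sin(\pi jd/T)}{\pi jd/T}\right)^2e^{2\pi ijx_0/T}.
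$$

Thus $\sum|c_j|=f_T(x_0)=1$ and $\sum c_j=f_T(0)=0$.

Keep the terms with $|j|\le J$. Adjust $c_0$ to restore $\sum c_j=0$, and rescale to restore $\sum|c_j|=1$. Both changes vanish as $J\to\infty$. Now set

$$
m_j^2=\frac{4\pi(j+J)}T,\qquad U_{ej}=\sqrt{|c_j|},\qquad U_{\mu j}=\sqrt{|c_j|}\,e^{i\arg c_j}.
$$

These two rows are orthonormal, so they extend to a unitary matrix. The probability (2) tends to $f_T^2$ as $J\to\infty$, and $f_T^2$ tends to $\Lambda^2$ as $T\to\infty$. Both $k\,dx/x$ and $K\,dx/x$ are finite measures and $P\le1$, so $\bar P$ and $N_{\rm int.}$ converge to their values for $\Lambda^2$. Finally let $d\to0$ and use the continuity of $k$ and $K$. ∎

At $x_0=x_*$, a half-width $d\simeq10^{-3}$ km/GeV already gives the LSND central value. These models are not claimed to fit other data. They show how much can be inferred from the LSND rate alone.

**Optimal baseline.** *Fix $C$. Among all layouts with $\langle\hat E\rangle\le E_\mu$, the largest guaranteed number of wrong-sign interactions per unit $\bar P$ is*

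$$
\max_{\rm layouts}\ \inf_{P:\ \bar P>0}\ \frac{N_{\rm int.}}{\bar P}=\frac4{27}\,\frac{CE_\mu}{x_*^2\,k_*}. \tag{19}
$$

*It is attained by a monochromatic, parallel muon beam and a single detector at $L=\tfrac23E_\mu x_*$.*

*Proof.* Since $y^2(1-y)\le4/27$ for $y\ge0$, Eq. (9) gives $K(x_*)\le4CE_\mu/(27x_*^2)$. The worst-case models at $x_0=x_*$ then give the upper bound.

For the stated layout, $\eta=2/3$ and $M_2=\tfrac49E_\mu x_*^2$. The kernel comparison gives $N_{\rm int.}\ge Y\bar P$ for every $P$, and Eq. (10) shows that $Y$ equals the right side of Eq. (19). ∎

For the nominal exposure at 3.8 GeV, the optimum is $2.06\times10^5$, at $L=1.61$ km. Benchmark A achieves more than 89% of this with its accelerator effects included. Its slightly longer baseline reduces the background. No division of the detector among sites can beat Eq. (19). The optimum is also linear in $E_\mu$, so the energy scaling argued in [2] holds for the worst case if the baseline grows with the energy.

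The published layout does considerably worse. It places the detector 2 km beyond the end of the 185 m straight [3]. Equation (9) and $\hat E\le p$ give $K(x)\le Cx^{-2}\langle(p-L/x)_+\rangle$. At $x_0=0.52$, integrating over the uniform momentum and decay position of beam A gives

$$
K(x_0)\le\frac C{x_0^2}\,\frac{(4.18-2/x_0)^3}{6\,(0.76)\,(0.185/x_0)}<3.19\times10^4 .
$$

Equation (6) gives $k(x_0)>0.581$. The guaranteed yield of that layout is therefore below $5.5\times10^4$, which is less than $0.30\,Y_A$. At 2 km the beam has almost no flux at the smallest values of $L/E$ seen by LSND, and a signal concentrated there is largely missed.

## 9. Conclusion

Moving the νSTORM far detector to a mean baseline of 1.7 km extends the $10\sigma$ appearance test from the (3+1) model to every CPT-conserving transition that depends on $L/E$. The test covers the LSND 90% rate interval with $1.8\times10^{18}$ useful decays, and the 99% rate interval with $4.68\times10^{18}$. A null result would exclude the 99% interval at $5\sigma$ in either case. The move raises the guaranteed number of signal interactions more than threefold, to within 11% of the best possible value.

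The numerical thresholds depend on the response models of Sections 3, 4 and 6. A detector simulation can establish the reach of a specific design by checking the efficiency bound (14) and the background range (16), without any scan over oscillation models.
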